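\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NP}{\mathbf{NP}}
\newcommand{\coNP}{\mathbf{coNP}}
\newcommand{\AC}{\mathit{AC}}
\newcommand{\ACU}{\mathit{ACU}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[On the length of linear derivations]{On the length of linear derivations in Boolean logic: a short proof of a quadratic bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

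\begin{abstract}
An implication between Boolean terms is linear if no variable is repeated on either side. Das and Stra{\ss}burger showed that a strictly increasing sequence of linear terms on $n$ variables whose endpoints form a `nontrivial' inference has length $O(n^4)$, and refined this to $O(n^3)$. They deduced that linear inferences have no feasible linear axiomatisation unless $\coNP=\NP$. We give a short proof of the stronger bound $n^2-1$, which is optimal up to a constant factor. It consists of one dimension count, and its only input is the elementary fact that a minterm and a maxterm of a linear term share exactly one variable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two rules at the heart of deep inference proof theory are \emph{switch} and \emph{medial} \cite{BT01}:
\begin{align}
\mathsf s &:\quad x\wedge(y\vee z)\;\to\;(x\wedge y)\vee z \label{eq:switch}\\
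\mathsf m &:\quad (w\wedge x)\vee(y\wedge z)\;\to\;(w\vee y)\wedge(x\vee z) \label{eq:medial}
\end{align}
Both are valid, and both are \emph{linear}: no variable occurs twice on the same side. Deciding the validity of such implications is $\coNP$-complete \cite{Str12}. A complete set of linear rules with short, checkable derivations would therefore give $\coNP=\NP$, and one is led to ask:

\begin{question}\label{q:length}
How many steps can a derivation by linear rules take, if each step changes the Boolean function computed?
\end{question}

In general the number can be exponential \cite{Das13}. The main theorem of Das and Stra{\ss}burger \cite{DS15,DS16} is that it is polynomial whenever the derived inference is \emph{nontrivial}, meaning that no variable can be set to true on the left and to false on the right without losing validity. For $n$ variables they obtain the bound $O(n^4)$ \cite[Theorem~5.9]{DS16}. Their proof translates terms into labelled graphs, identifies minterms and maxterms with maximal cliques, follows chains of both through the derivation, and combines a count of edges with the sizes of maxterms in a lexicographic measure. Their refinement to $O(n^3)$ \cite[Corollary~7.7]{DS16} also needs the $P_4$-freeness of these graphs and Stra{\ss}burger's characterisation of derivability by medial \cite{Str07}. Later work on the subject \cite{CDW20,DR23} quotes the result, and we know of no other proof.

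We prove the bound $n^2-1$ (Theorem~\ref{thm:main}) with no graphs and no analysis of particular rules. In outline:
\begin{enumerate}[label=(\Alph*)]
\item\label{it:chains} By nontriviality, each variable lies in a chain of minterms that can only shrink along the derivation.
\item\label{it:dim} View maxterms as vectors in $\R^n$. In a step where exactly $k\ge0$ of the chains shrink, the dimension of the affine hull of the maxterms changes by at most $k-1$ in the upward direction. In particular it drops if $k=0$.
\item\label{it:sum} Hence this dimension plus the total size of the chosen minterms decreases at every step.
\end{enumerate}

The chains in \ref{it:chains} are the critical minterms of \cite[Lemma~5.8]{DS16}, and the way we intersect them with maxterms is dual to the argument of \cite[Proposition~5.12]{DS16}. The intersection property itself is the easy half of a theorem of Gurvich \cite{Gur77}. Triviality, and the idea of removing it, are due to Das \cite{Das13}. Counting dimensions of incidence vectors is a standard device in combinatorics. What is new here is the inequality \ref{it:dim} and the resulting additive measure. We prove every fact about linear terms that we use.

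\medskip

Section~\ref{sec:prelim} collects the preliminaries. Section~\ref{sec:bound} proves the bound and shows that its order is optimal. Section~\ref{sec:nocomplete}, on which the bound does not depend, recovers the consequence for linear rewriting systems. We close with some remarks in Section~\ref{sec:final}.

\section{Preliminaries on terms and Boolean functions}\label{sec:prelim}

\emph{Terms} are built by $\wedge$ and $\vee$ from variables $x$, negated variables $\bar x$ and the constants $\bot,\top$. A term is \emph{linear} if each variable occurs in it at most once, negated or not. For brevity we call a term \emph{pure on $X$} if it is linear, constant-free and negation-free, and its set of variables is $X$.

If the variables of $t$ lie in $X$ and $Y\subseteq X$, then $t(Y)\in\{0,1\}$ is the value of $t$ when exactly the variables in $Y$ are true. We write $s\le t$ if $s(Y)\le t(Y)$ for all $Y$, and $s<t$ if in addition the two functions differ. A \emph{linear inference} is a pair $s\to t$ of linear terms with $s\le t$.

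\begin{definition}
Let $t$ be pure on $X$. A \emph{minterm} of $t$ is a minimal set $S\subseteq X$ with $t(S)=1$. A \emph{maxterm} of $t$ is a minimal set $T\subseteq X$ with $t(X\setminus T)=0$.
\end{definition}

Pure terms compute nonconstant monotone functions. So $t(Y)=1$ exactly when $Y$ contains a minterm, and $t(Y)=0$ exactly when $Y$ is disjoint from a maxterm. This gives:

\begin{observation}\label{obs:order}
Let $s$ and $t$ be pure on $X$.
\begin{enumerate}
\item If $s\le t$, then each minterm of $s$ contains a minterm of $t$, and each maxterm of $t$ contains a maxterm of $s$.
\item If $s<t$, then some minterm of $t$ is disjoint from some maxterm of $s$. (Consider a set $Y$ with $s(Y)=0$ and $t(Y)=1$.)
\end{enumerate}
\end{observation}

\begin{proposition}[Gurvich \cite{Gur77}]\label{prop:one}
If $S$ is a minterm and $T$ is a maxterm of the same pure term, then $|S\cap T|=1$.
\end{proposition}

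\begin{proof}
We use induction on the term. For a variable $x$ we have $S=T=\{x\}$. In a pure term $u\wedge v$, the subterms $u$ and $v$ are nonconstant and share no variable. Its minterms are therefore the unions of a minterm of $u$ with a minterm of $v$, and its maxterms are those of $u$ together with those of $v$. If $T$ is a maxterm of $u$, say, then it meets the $u$-part of $S$ exactly once and misses the $v$-part. The case $u\vee v$ is dual.
\end{proof}

\section{Triviality and a quadratic bound on length}\label{sec:bound}

\begin{definition}[Triviality \cite{Das13,DS16}]
An inference $s\to t$ with variables in $X$ is \emph{trivial at} $x\in X$ if $s(Y\cup\{x\})\le t(Y\setminus\{x\})$ for all $Y\subseteq X$. It is \emph{nontrivial} (on $X$) if it is trivial at no $x\in X$.
\end{definition}

In other words, $s\to t$ is nontrivial if every $x\in X$ belongs to a set $Y_x\subseteq X$ such that
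\begin{equation}\label{eq:witness}
s(Y_x)=1\qquad\text{and}\qquad t(Y_x\setminus\{x\})=0 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $s=t_0<t_1<\dots<t_l=t$ be constant-free negation-free linear terms on a set $X$ of $n$ variables. If $s\to t$ is nontrivial, then $l\le n^2-1$.
\end{theorem}

Fix such a sequence. For each $x\in X$, take a minterm $S^x_0\subseteq Y_x$ of $t_0$ and use Observation~\ref{obs:order}(1) to extend it to a chain
\[
Y_x\;\supseteq\;S^x_0\;\supseteq\;S^x_1\;\supseteq\;\dots\;\supseteq\;S^x_l
\]
in which $S^x_i$ is a minterm of $t_i$. Since $t(S^x_l)=1$ and $t(Y_x\setminus\{x\})=0$, we have $x\in S^x_l$. Hence $x\in S^x_i$ for all $i$.

Identify each subset of $X$ with its indicator vector in $\R^X$, and let $A_i$ be the affine hull of the maxterms of $t_i$. By Proposition~\ref{prop:one},
\begin{equation}\label{eq:hyperplane}
\sum_{y\in S}a_y=1\qquad\text{for every $a\in A_i$ and every minterm $S$ of $t_i$.}
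\end{equation}
Our measure is
\[
m_i\;:=\;\dim A_i+\sum_{x\in X}|S^x_i| .
\]

\begin{lemma}[Decreasing measure]\label{lem:measure}
For all $i<l$ we have $m_{i+1}<m_i$.
\end{lemma}

\begin{proof}
Let $E=\{x\in X: S^x_{i+1}\ne S^x_i\}$, and let $\R^E$ be the space of vectors that vanish outside $E$. We claim that
\begin{equation}\label{eq:key}
A_{i+1}\;\subsetneq\;A_i+\R^E .
\end{equation}

For the inclusion, take a maxterm $T'$ of $t_{i+1}$ and a maxterm $T\subseteq T'$ of $t_i$. If $x\in T'\setminus E$, then $S^x_i$ is a minterm of both $t_i$ and $t_{i+1}$. By Proposition~\ref{prop:one} it meets $T'$ only in $x$, and it does meet $T$, so $x\in T$. Thus $T'\setminus T\subseteq E$, and the vector $T'$ lies in the affine space $A_i+\R^E$.

For strictness, Observation~\ref{obs:order}(2) gives a maxterm of $t_i$ that is disjoint from a minterm of $t_{i+1}$. This maxterm lies in $A_i$, but by \eqref{eq:hyperplane} it does not lie in $A_{i+1}$.

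From \eqref{eq:key} we get $\dim A_{i+1}<\dim A_i+|E|$. By the definition of $E$ we have $\sum_x|S^x_{i+1}|\le\sum_x|S^x_i|-|E|$. Adding these inequalities proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $1\le|S^x_i|\le n$, and $0\le\dim A_i\le n-1$ by \eqref{eq:hyperplane}. So the $m_i$ are strictly decreasing integers between $n$ and $n^2+n-1$, whence $l\le n^2-1$.
\end{proof}

\begin{example}
Switch and medial each decrease one of the two summands. In \eqref{eq:switch} the hull is a line on both sides, while the minterm $\{x,z\}$ shrinks to $\{z\}$. In \eqref{eq:medial} no minterm shrinks. The four maxterms on the left are the corners of a square, and only the diagonal pair $\{w,y\}$, $\{x,z\}$ survives on the right, so the dimension falls from $2$ to $1$.
\end{example}

The exponent in Theorem~\ref{thm:main} cannot be lowered, even for switch alone.

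\begin{proposition}\label{prop:lower}
For each $n\ge1$ there is a sequence as in Theorem~\ref{thm:main} with $l=\lfloor (n-1)^2/4\rfloor$.
\end{proposition}

\begin{proof}
Take variables $x_1,\dots,x_p,y_1,\dots,y_q,z$, where $p=\lfloor(n-1)/2\rfloor$ and $q=n-1-p$. To a word in the $x_i$ and $y_j$ assign a term by
\[
[\varepsilon]=z,\qquad [x_iw]=x_i\wedge[w],\qquad [y_jw]=y_j\vee[w].
\]
We can pass from $s=[x_1\cdots x_py_1\cdots y_q]$ to $t=[y_1\cdots y_qx_1\cdots x_p]$ by $pq$ exchanges of an adjacent pair $x_iy_j$ for $y_jx_i$. Each exchange is a switch, up to commutativity. It is strict, because the value changes from $0$ to $1$ on the set $\{y_j\}\cup\{x_h:h\ne i\}$. Finally, \eqref{eq:witness} holds with $\{x_1,\dots,x_p,z\}$ for each of $x_1,\dots,x_p,z$, and with $\{x_1,\dots,x_p,y_j\}$ for $y_j$.
\end{proof}

\begin{remark}
Although the proof does not need it, $\dim A_i$ is the number of $\wedge$ symbols in $t_i$. Indeed, the hull for $u\vee v$ is the product of the hulls for $u$ and $v$. For $u\wedge v$, those two hulls lie in complementary coordinate subspaces and miss the origin, so their join has one extra dimension. Up to duality, then, our two summands are the quantities that \cite[Corollary~7.7]{DS16} orders lexicographically. The inclusion \eqref{eq:key} shows that they can simply be added.
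\end{remark}

\section{The consequence for linear rewriting systems}\label{sec:nocomplete}

We now derive the non-axiomatisability result \cite[Corollary~6.9]{DS16}. The plan is that of \cite[Section~6]{DS16}, except that trivial variables are removed by substituting constants rather than by rewriting.

A \emph{step} of a rule $a\to b$ rewrites $C[\sigma(a)]$ to $C[\sigma(b)]$. Here $C$ is a context, $\sigma$ is a substitution, and $\sigma(\bar x)$ is the De Morgan dual of $\sigma(x)$. Let $\AC$ consist of associativity and commutativity for $\wedge$ and $\vee$, and let $U$ consist of
\[
x\vee\bot=x=\bot\vee x,\qquad x\wedge\top=x=\top\wedge x,\qquad \top\vee\top=\top,\qquad\bot\wedge\bot=\bot .
\]
Their union is $\ACU$. Read in either direction, each of these equations is a linear inference.

As in \cite[Section~6]{DS16}, rewriting is taken modulo $\ACU$. For a set $R$ of linear inferences, an \emph{$R$-derivation} is a sequence of steps of $R$ and of $\ACU$. The \emph{one-step relation} $u\Rightarrow_R v$ holds if some step of $R$ leads from a term $\ACU$-equivalent to $u$ to a term $\ACU$-equivalent to $v$. We call $R$ \emph{complete} if every linear inference has an $R$-derivation.

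We need two known facts, for which we include the short proofs.

\begin{proposition}[\cite{Str12}]\label{prop:hard}
It is $\coNP$-hard to decide whether $s\le t$, for negation-free linear terms $s$ and $t$.
\end{proposition}

\begin{proof}
Given a term $\varphi$, obtain $t$ by replacing each occurrence of a literal with its own fresh variable. Let $s=\bigwedge_x(P_x\vee N_x)$, where $x$ ranges over the variables of $\varphi$, and $P_x$ and $N_x$ are the conjunctions of the variables that replaced $x$ and $\bar x$ respectively. An empty conjunction is $\top$.

For an assignment $\alpha$, let $Y_\alpha$ be the set of fresh variables whose literals are true under $\alpha$. Then $s(Y)=1$ exactly when $Y$ contains some $Y_\alpha$, and $t(Y_\alpha)$ is the value of $\varphi$ under $\alpha$. As $t$ is monotone, $s\le t$ holds if and only if $\varphi$ is a tautology.
\end{proof}

\begin{lemma}[Folklore, cf.\ \cite{CH11}]\label{lem:normal}
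Let $X$ be nonempty.
\begin{enumerate}
\item A negation-free linear term with variables in $X$, whose value depends on every variable of $X$, is $U$-equivalent to a pure term on $X$.
\item Two pure terms on $X$ that compute the same function are $\AC$-equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use $U$ to reduce each maximal variable-free subterm to a constant. This constant is the unit of the connective above it, since otherwise the variables in the other argument would be irrelevant. So $U$ removes it.

(2) We use induction on $|X|$, the case $|X|=1$ being clear. Modulo $\AC$, write a pure term as $u_1\vee\dots\vee u_k$ with no $u_j$ a disjunction. Link two variables if some minterm contains both. By the recursion in the proof of Proposition~\ref{prop:one}, every variable lies in a minterm, and the connected components are the variable sets of the $u_j$. Setting all other variables to $0$ recovers the function of $u_j$. The function of the whole term thus determines $k$ and, up to order, the functions of the $u_j$. If $k\ge2$ the inductive hypothesis applies. If $k=1$ then both terms are conjunctions, and we argue dually with maxterms.
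\end{proof}

The rules of $R$ may erase, introduce or negate variables, so the terms of an $R$-derivation need not even be linear. For nontrivial inferences this causes no difficulty.

\begin{theorem}\label{thm:short}
Let $R$ be a set of linear inferences, and let $s\to t$ be a nontrivial inference between pure terms on $X$, with $|X|=n$. If $s\to t$ has an $R$-derivation, then there are pure terms $w_0,\dots,w_l$ on $X$ with $l\le n^2-1$ and
\[
s=w_0\Rightarrow_R w_1\Rightarrow_R\dots\Rightarrow_R w_l=_{\AC}t .
\]
\end{theorem}

\begin{proof}
Let $s=u_0,\dots,u_r=t$ be the derivation. Mark the literals of $u_0$ and carry the marks forward. In a step $C[\sigma(a)]\to C[\sigma(b)]$, marks are kept in $C$, and in the instance of each variable common to $a$ and $b$. All other literals of the new term are unmarked. Obtain $v_i$ from $u_i$ by replacing unmarked positive literals with $\bot$ and unmarked negative literals with $\top$.

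This replacement commutes with De Morgan duals, and no variable is repeated in $a$, so $v_i\to v_{i+1}$ is a step of the same rule. No variable is repeated in $b$, so marks are never duplicated, and each $v_i$ is linear with variables in $X$. Also $v_r\le t$, since $t$ is negation-free. Therefore
\[
s=v_0\le v_1\le\dots\le v_r\le t .
\]
By \eqref{eq:witness} we have $v_i(Y_x)=1$ and $v_i(Y_x\setminus\{x\})=0$ for all $i$ and $x$. So $v_i$ depends on every $x\in X$, and the unique occurrence of $x$ is positive. In particular $v_r=t$, and by Lemma~\ref{lem:normal}(1) each $v_i$ is $U$-equivalent to a pure term on $X$.

By Lemma~\ref{lem:normal}(2), any stretch of steps that leaves the function unchanged can be replaced by an $\ACU$-equivalence. The remaining steps are strict, so they are steps of $R$, and by Theorem~\ref{thm:main} there are at most $n^2-1$ of them.
\end{proof}

\begin{corollary}\label{cor:nocomplete}
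Suppose that $R$ is a complete set of linear inferences and that $\Rightarrow_R$ is decidable in polynomial time, or merely lies in $\NP$. Then $\coNP=\NP$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:hard}, it suffices to give polynomial-size certificates of $s\le t$ for negation-free linear terms with variables in a set $X$. For $Z\subseteq X$, let $s_Z$ be $s$ with the variables of $Z$ replaced by $\top$, and let $t_Z$ be $t$ with them replaced by $\bot$. Since $s\le s_Z$ and $t_Z\le t$, it is enough to certify $s_Z\le t_Z$ for some $Z$.

If $s\le t$, take a maximal $Z$ with $s_Z\le t_Z$. One exists because $Z=\emptyset$ qualifies. If $Z=X$, the inequality is checked by evaluation. Otherwise $s_Z\to t_Z$ is nontrivial on $X\setminus Z$, since triviality at $x$ would allow us to add $x$ to $Z$. By \eqref{eq:witness} both sides depend on every variable of $X\setminus Z$, so they simplify to pure terms as in Lemma~\ref{lem:normal}(1).

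The certificate consists of $Z$, the sequence that Theorem~\ref{thm:short} gives for these pure terms, and a witness for each use of $\Rightarrow_R$. Every term in the sequence has fewer than $2|X|$ symbols, and the final $\AC$-equivalence is checked by flattening and sorting.
\end{proof}

The same proofs apply if $U$ is enlarged by the equations $x\vee\top=\top$ and $x\wedge\bot=\bot$, since these too are linear inferences in both directions.

\begin{remark}
When constants are available, it matters that the complexity assumption concerns steps \emph{modulo} $\ACU$. For each linear inference $a\to b$ of total size $k$, form the rule $a\wedge\top\wedge\dots\wedge\top\to b$ with $2^{k^2}$ copies of $\top$. These rules form a complete set. Yet their steps, taken without equations, are decidable in polynomial time. A term of size $N$ can match only rules with $2^{k^2}\le N$, and up to renaming there are $2^{O(k\log k)}$ candidates of size $k$, each of which can be tested by truth table. No such padding arises for systems whose derivations stay among pure terms, and there the assumption on steps without equations is enough.
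\end{remark}

\section{Final remarks}\label{sec:final}

Theorem~\ref{thm:main} and Proposition~\ref{prop:lower} answer Question~\ref{q:length} for nontrivial inferences up to a constant factor. The greatest length lies between $\lfloor(n-1)^2/4\rfloor$ and $n^2-1$, and we leave its exact value open.

Linearity enters the proof of Theorem~\ref{thm:main} only through Proposition~\ref{prop:one}. This also marks the limit of the method. In the logic of arbitrary graphs proposed in \cite[Section~9]{DS16} and developed in \cite{CDW20}, a maximal clique may miss a maximal stable set. Equation \eqref{eq:hyperplane} then fails, and the argument gives no bound in that setting.

\begin{thebibliography}{CDW20}

\bibitem[BT01]{BT01}
K.~Br\"unnler and A.~F. Tiu.
A local system for classical logic.
In \emph{LPAR 2001}, LNCS 2250, pages 347--361. Springer, 2001.

\bibitem[CDW20]{CDW20}
C.~Calk, A.~Das, and T.~Waring.
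Beyond formulas-as-cographs: an extension of Boolean logic to arbitrary graphs.
arXiv:2004.12941, 2020.

\bibitem[CH11]{CH11}
Y.~Crama and P.~L. Hammer.
\emph{Boolean Functions: Theory, Algorithms, and Applications}.
Cambridge University Press, 2011.

\bibitem[Das13]{Das13}
A.~Das.
Rewriting with linear inferences in propositional logic.
In \emph{RTA 2013}, LIPIcs 21, pages 158--173, 2013.

\bibitem[DR23]{DR23}
A.~Das and A.~Rice.
Enumerating independent linear inferences.
\emph{Logical Methods in Computer Science}, 19(2:11), 2023.

\bibitem[DS15]{DS15}
A.~Das and L.~Stra{\ss}burger.
No complete linear term rewriting system for propositional logic.
In \emph{RTA 2015}, LIPIcs 36, pages 127--142, 2015.

\bibitem[DS16]{DS16}
A.~Das and L.~Stra{\ss}burger.
On linear rewriting systems for Boolean logic and some applications to proof theory.
\emph{Logical Methods in Computer Science}, 12(4:9):1--27, 2016.

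\bibitem[Gur77]{Gur77}
V.~A. Gurvich.
On repetition-free Boolean functions (in Russian).
\emph{Uspekhi Matematicheskikh Nauk}, 32(1):183--184, 1977.

\bibitem[Str07]{Str07}
L.~Stra{\ss}burger.
A characterization of medial as rewriting rule.
In \emph{RTA 2007}, LNCS 4533, pages 344--358. Springer, 2007.

\bibitem[Str12]{Str12}
L.~Stra{\ss}burger.
Extension without cut.
\emph{Annals of Pure and Applied Logic}, 163(12):1995--2007, 2012.

\end{thebibliography}

\end{document}
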